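\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\vs}{\vspace{5pt}}
\newcommand{\n}{\noindent}
\newcommand{\op}{\oplus}
\newcommand{\ot}{\otimes}
\newcommand{\Th}{\Theta}
\newcommand{\dbar}{\overline\partial}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cp}{\mathcal{P}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\cm}{\mathcal{M}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\cz}{\mathcal{Z}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\We}{\hbox{\small$\bigwedge$}}
\DeclareMathOperator{\Kur}{Kur}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
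\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\bproof}{\n{\it Proof: }}
\newcommand{\eproof}{\quad QED\vs}

\begin{document}

\title{Orthogonal Complex Structures on Flat Tori\\ and Their Deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the orthogonal complex structures on flat tori of any dimension,
and hence the compact Hermitian manifolds with flat Levi-Civita connection.
The classification was known up to complex dimension three. Each such
structure is a holomorphic torus fibration over an abelian variety, and we
prove that the fibration survives in the whole Kuranishi family. As an
application, we show that every singularity defined over $\bQ$ occurs, up to
a smooth factor, as the Kuranishi space of a complex structure on one fixed
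manifold, the real torus of dimension $30$.
\end{abstract}

\n{AMS Subject Classification: 32G05; 53C55, 53C28, 32G15, 14B12}

\section{Introduction}

Let $M=\ft/\Lambda$ be a flat torus of real dimension $2n$. A complex
structure on $M$ is called orthogonal if it preserves the metric. By
Bieberbach's theorem, these structures and their finite free quotients give
all compact Hermitian manifolds whose Levi-Civita connection is flat.

For the Chern and the Bismut connection, the compact flat manifolds are
determined in \cite{Bo} and \cite{WYZ}. For the Levi-Civita connection,
Borisov, Salamon and Viaclovsky \cite{BSV} found non-constant orthogonal
structures for every $n\ge3$. These are warped products, related to the torus
fibrations of Blanchard and Sommese \cite{Bl,So}. Khan, Yang and Zheng
\cite{KYZ} proved that there are no others when $n=3$. The classification for
$n\ge4$ is left open there, and we know of no later solution. We obtain it for
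all $n$.

\vs\n{\bf Theorem}\quad{\it Let $J$ be an orthogonal complex structure on a
flat torus $M$. There is a unique subtorus $F$ with the following properties.
The structure $J$ descends to a constant structure on $B=M/F$, making $B$ an
abelian variety, and along the fibres $J$ is given by a finite holomorphic map
from $B$ to the space of orthogonal complex structures on the Lie algebra of
$F$. Conversely, all such data define an orthogonal complex structure.
Moreover, $J$ has a locally complete family of deformations all of whose
members are $F$-invariant holomorphic torus fibrations over complex tori.}\vs

The plan of the proof comes from the work of Console, Fino and Poon \cite{CFP}
on abelian complex structures on nilmanifolds. They construct holomorphic torus
fibrations, use them to compute the cohomology of the tangent sheaf by
invariant tensors, and deduce that Kuranishi's recursion stays among invariant
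tensors. Their conclusion is now known for all invariant complex structures on
nilmanifolds \cite{HST}. Our structures are not invariant, and no central
series is available to produce a fibration. We obtain it from the Gauss map of
$J$ (Section~\ref{ocs}). The cohomology is then computed by tensors which are
invariant along the fibres (Section~\ref{cohom}), and these contain a
subalgebra which the recursion does not leave (Section~\ref{deformation}). The
first cases of the classification are listed in Section~\ref{low}.

\vs
Vakil \cite{Va} proved that deformation spaces of projective surfaces satisfy
Murphy's law: every singularity of finite type over $\bZ$ occurs, up to a
smooth factor. There the underlying smooth manifold changes with the
singularity. On a fixed manifold, Kuranishi spaces of unbounded dimension were
found by Catanese for $T^6$ \cite{Ca} and by Viaclovsky for $S^6$ \cite{Vi};
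see \cite{We} for the invariant structures on a fixed nilmanifold. As an
application of our deformation theory, we show that a single manifold already
carries all of Vakil's singularities.

\vs\n{\bf Theorem}\quad{\it Let $n\ge15$, let $Z$ be a scheme of finite type
over $\bQ$ and let $z\in Z(\bC)$. Then the real torus $T^{2n}$ has a complex
structure whose Kuranishi space is isomorphic to the germ $(Z,z)$, up to smooth
factors.}\vs

These structures are small deformations of orthogonal ones
(Section~\ref{murphy}). We do not claim that the bound on $n$ is sharp.

\section{Orthogonal complex structures}\label{ocs}

Extend the Euclidean metric $g$ of $\ft$ bilinearly to $\ft_\bC$. We regard
complex vector fields on $M$ as functions with values in $\ft_\bC$. If
$U\cdot V$ denotes the derivative of $V$ along $U$, then
$[U,V]=U\cdot V-V\cdot U$.

Let $\cz(\ft)\subset\Gr(n,\ft_\bC)$ be the projective manifold of maximal
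isotropic subspaces. Taking $(0,1)$-spaces identifies the orthogonal complex
structures on the vector space $\ft$ with the points of $\cz(\ft)$. So an
orthogonal complex structure $J$ on $M$ is described by its \emph{Gauss map}
\[
\gamma:X=(M,J)\to\cz(\ft),\qquad \gamma(x)=T^{0,1}_x .
\]

Let $F\subset M$ be a subtorus of dimension $2k$, with Lie algebra $\ff$, and
put $\fb=\ff^\perp$. The quotient $\pi:M\to B=M/F$ is a flat torus with tangent
space $\fb$.

\begin{definition}\label{warped}
Fix a constant orthogonal complex structure on $B$ and a holomorphic map
$\phi:B\to\cz(\ff)$. The associated \emph{warped structure} on $M$ is given by
\[
T^{0,1}_x=\fb^{0,1}\op\phi(\pi(x)).
\]
\end{definition}

This is the construction of \cite{BSV}, with a lattice which need not split
orthogonally. It is integrable. Indeed, $T^{0,1}$ is spanned by the constant
fields in $\fb^{0,1}$ and by local holomorphic maps $u$ from $B$ to $\ff_\bC$
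with $u(b)\in\phi(b)$, and all these fields commute.

We shall use twice the following elementary fact.
\begin{equation}\label{braid}
\parbox{0.8\textwidth}{\it A trilinear form which is symmetric in its first two
arguments and skew in its last two is zero.}
\end{equation}
The next lemma is well known in twistor theory (see \cite{BSV}). Let $\omega$
be a K\"ahler form on $\cz(\ft)$ representing the Pl\"ucker class.

\begin{lemma}\label{gauss}
The Gauss map is holomorphic, and $c_1(X)=[\gamma^*\omega]$.
\end{lemma}

\bproof On $(0,1)$-fields, $g(U\cdot V,V')$ is skew in $V,V'$ because $T^{0,1}$
is isotropic. It is symmetric in $U,V$ because $J$ is integrable. By
(\ref{braid}) it vanishes, so $U\cdot V$ lies in the maximal isotropic space
$T^{0,1}$. This says that $T^{0,1}$ is a holomorphic subbundle of the trivial
bundle $X\times\ft_\bC$, that is, $\gamma$ is holomorphic. As a smooth complex
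bundle, $T^{1,0}=\ft_\bC/T^{0,1}$ is the pull-back of the universal quotient
bundle. \eproof

\begin{lemma}\label{moishezon}
Suppose that $X$ has a holomorphic map $h$ to a projective space whose
differential is injective at some point. Then $J$ is constant and $X$ is an
abelian variety.
\end{lemma}

\bproof The manifold $X$ is Moishezon, so its cohomology has a Hodge
decomposition \cite{DGMS}. Hence $H^1(X,\bC)$ has a basis consisting of
closed holomorphic $1$-forms $\alpha_1,\dots,\alpha_n$ and their conjugates.
Since $M$ is a torus, the product of these $2n$ classes is not zero. So
$\alpha_1\wedge\dots\wedge\alpha_n$ is a non-zero section of $K_X$. Let
$D\ge0$ be its divisor, and let $\eta$ be the pull-back by $h$ of the
Fubini--Study form. By Lemma~\ref{gauss},
\[
0\le\int_D\eta^{n-1}=-\int_X\gamma^*\omega\wedge\eta^{n-1}\le0 .
\]
The form $\eta$ is positive on a dense open set, and there $\gamma^*\omega$
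must vanish. Thus $\gamma$ is constant. A Moishezon complex torus is
projective. \eproof

\begin{theorem}\label{classification}
Every orthogonal complex structure on a flat torus is a warped structure in
which $B$ is an abelian variety, possibly a point, and $\phi$ is a finite map.
With these conditions, $F$ and $\phi$ are determined by $J$.
\end{theorem}

\bproof Let $r$ be the dimension of the projective variety $\gamma(X)$. It has
a smooth dense Zariski open subset over which $\gamma$ is a submersion. The
preimage $X^\circ$ of this subset is connected and dense in $X$.

\vs\n{\em The fibres.} Let $N$ be a connected component of a fibre
$\gamma^{-1}(y)\subset X^\circ$. Its normal bundle is trivial, and
$\gamma^*\omega$ vanishes on it. Hence $c_1(N)=0$ by Lemma~\ref{gauss}.

Along $N$ the structure $J$ equals the constant structure $J_y$ defined by
$y$. So $N$ is a complex submanifold of the complex torus $(M,J_y)$, and in
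particular it is K\"ahler. Consider the holomorphic map from $N$ to a
Grassmannian which sends a point to its tangent space. The Pl\"ucker form
pulls back to a semipositive form representing $-c_1(N)=0$. On a compact
K\"ahler manifold such a form is zero. Therefore the tangent space of $N$ is
constant, and $N$ is a translate of a subtorus (compare \cite[\S10]{Ue}).

This subtorus is determined by the image of $H_1(N,\bZ)$ in $\Lambda$. Since
$\gamma$ is a smooth fibre bundle on the connected set $X^\circ$, the image
does not depend on $N$. So all the components $N$ are translates of one
subtorus $F$, of real dimension $2(n-r)$.

\vs\n{\em The base.} We have shown that, on $X^\circ$, the map $\gamma$ is
$F$-invariant and $J$ preserves $\ff$. By continuity both statements hold on
$X$. Being orthogonal, $J$ preserves $\fb=\ff^\perp$ as well. Thus
$J=J_\fb\op J_\ff$, and both summands are functions on $B=M/F$.

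The $(0,1)$-fields of $J_\fb$ are the projections of $F$-invariant
$(0,1)$-fields on $X$. Hence $J_\fb$ is integrable, and it is an orthogonal
complex structure on the flat torus $B$. The map $\gamma$ descends to a
holomorphic map on $B$, of generic rank $r=\dim_\bC B$. By
Lemma~\ref{moishezon}, applied to $B$, the structure $J_\fb$ is constant and
$B$ is an abelian variety.

It follows that $\gamma=\fb^{0,1}\op\phi$ with $\phi:B\to\cz(\ff)$ holomorphic
and generically finite onto its image. If $\phi$ contracted a curve, it would
contract all the translates of that curve, since they have the same degree.
These translates cover $B$, which is impossible. So $\phi$ is finite.

Finally, when $\phi$ is finite, $F$ is the identity component of the group of
translations preserving $J$. This gives uniqueness. \eproof

\begin{corollary}
The compact Hermitian manifolds with flat Levi-Civita connection are exactly
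the quotients of the warped tori of Theorem~\ref{classification} by finite
groups of holomorphic isometries acting freely. Such a group permutes the
fibres of $\pi$, and $\phi$ is equivariant.
\end{corollary}

\bproof Apply Theorem~\ref{classification}, including its uniqueness
statement, to a Galois cover by a flat torus. \eproof

\section{Cohomology theory}\label{cohom}

From now on $X=(M,J)$ is a warped torus with $\phi$ finite. Let $\sL$ be the
differential graded Lie algebra of smooth $(0,*)$-forms on $X$ with values in
the holomorphic tangent bundle $\Th_X$. The torus $F$ acts on $X$ by
holomorphic isometries, and we write $\sL^F$ for the invariant part of $\sL$.

\subsection{Fibrations}

The map $\phi$ defines an exact sequence of holomorphic vector bundles on $B$,
\[
0\to\cp\to\ff_\bC\ot\co_B\to W\to0,\qquad \cp_b=\phi(b).
\]
As a smooth bundle we identify $W$ with $\overline\cp$. Then
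$T^{0,1}X=\fb^{0,1}\op\pi^*\cp$ and $T^{1,0}X=\fb^{1,0}\op\pi^*W$. The
differential of $\phi$ is
\[
\kappa:\Th_B\to\cp^*\ot W,\qquad \kappa(v)u=v\cdot u \bmod\cp .
\]
It is injective on a dense open set. The metric identifies $W$ with $\cp^*$.
Since $\cp$ is isotropic, $g(\kappa(v)u,u')$ is skew in $u,u'\in\cp$.

\subsection{Invariant cohomology}

An invariant field is a function on $B$ with values in
$\fb_\bC\op\ff_\bC$. We call it vertical or horizontal if its values lie in
$\ff_\bC$ or in $\fb_\bC$. Two invariant vertical fields commute. If $v$ is
horizontal and $u$ is vertical, both invariant, then $[v,u]=v\cdot u$.

Thus $\sL^F$ is the space of $(0,*)$-forms on $B$ with values in
$\We^*\cp^*\ot(\Th_B\op W)$. From these bracket relations and the formula
$\dbar_UV=[U,V]^{1,0}$ we get
\begin{equation}\label{dbar}
\dbar=\dbar_B+\delta .
\end{equation}
Here $\dbar_B$ is the Dolbeault operator of these holomorphic bundles on $B$.
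The operator $\delta$ vanishes on $W$-valued forms, and
$\delta(\alpha\ot v)=\pm\alpha\wedge\kappa(v)$ for $v\in\Th_B$.

It follows that $\sL^F=\sK\op\sK'$ is an orthogonal direct sum of complexes,
where $\sK$ and $\sK'$ are the $(0,*)$-forms on $B$ with values in
\[
\Th_B\op W\op(\cp^*\ot W)\quad\text{and}\quad
\bigoplus_{q\ge1}\big(\We^q\cp^*\ot\Th_B\big)\op\big(\We^{q+1}\cp^*\ot W\big)
\]
respectively.

\begin{lemma}\label{complement}
$H^0(\sK')=H^1(\sK')=0$.
\end{lemma}

\bproof The complex $\sK'$ is zero in degree $0$. An element of degree $1$ is a
smooth bundle map $\xi:\cp\to\Th_B$. If it is closed, then $\delta\xi=0$, which
means that $\kappa(\xi u)u'=\kappa(\xi u')u$. The form
$g(\kappa(\xi u)u',u'')$ is therefore symmetric in $u,u'$ and skew in $u',u''$.
By (\ref{braid}) we have $\kappa\circ\xi=0$. Since $\kappa$ is generically
injective, $\xi=0$. \eproof

\begin{lemma}\label{subalgebra}
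$\sK$ is closed under the bracket of $\sL$.
\end{lemma}

\bproof Call the \emph{order} of an invariant $(0,*)$-form its highest degree
in $\cp^*$. The forms of order $0$ are those pulled back from $B$. The space
$\sK$ is spanned by the invariant products $\alpha\ot V$ in which either
$\alpha$ has order $0$, or $V$ is vertical and $\alpha$ has order at most $1$.
The bracket is
\[
[\alpha\ot V,\beta\ot V']=\alpha\wedge\beta\ot[V,V']
+\alpha\wedge\iota_V\partial\beta\ot V'
\pm\beta\wedge\iota_{V'}\partial\alpha\ot V .
\]
The derivation $\iota_V\partial$ preserves forms of order $0$, so it does not
raise the order. If $V$ is vertical, it kills forms of order $0$ and lowers
the order of the others, because the differential of an invariant $1$-form
vanishes on pairs of vertical vectors. Finally, $[V,V']$ is vertical if one of
the two fields is, and zero if both are. So in each case all three terms lie
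in $\sK$. \eproof

\subsection{Dolbeault cohomology}

The first part of the next proof is the Leray spectral sequence of $\pi$, used
as in \cite{CFP}, written one character of $F$ at a time.

\begin{theorem}\label{identification}
The inclusion $\sL^F\subset\sL$ induces an isomorphism in cohomology. The map
$H^j(\sK)\to H^j(X,\Th_X)$ is injective for all $j$ and bijective for $j=0,1$.
\end{theorem}

\bproof The harmonic elements of $\sL$ form a finite-dimensional
representation of $F$. So for the first claim it suffices to show that the
isotypic subcomplex $\sL_\chi$ is acyclic for each character $\chi\ne1$.

Let $\lambda\in\ff_\bC^*$ be the differential of $\chi$. It is non-zero and
purely imaginary on $\ff$. Since $\ff_\bC=\cp_b\op\overline\cp_b$, its
restriction to $\cp_b$ is non-zero for every $b\in B$.

Give each homogeneous element of $\sL_\chi$ the weight $p+\epsilon$, where $p$
is its horizontal form degree, and $\epsilon$ is $1$ for values in $W$ and $0$
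for values in $\Th_B$. Locally over $B$, an element of $\sL_\chi$ is a sum of
terms $f\Psi$, with $\Psi$ invariant and $f$ a function transforming by $\chi$.
By (\ref{dbar}), up to terms of higher weight,
\[
\dbar(f\Psi)=\lambda|_\cp\wedge f\Psi .
\]
Exterior multiplication by a nowhere vanishing section of $\cp^*$ is exact.
The weight filtration is finite, so $\sL_\chi$ is acyclic.

The other claims follow from $\sL^F=\sK\op\sK'$ and Lemma~\ref{complement}.
\eproof

\section{Deformation theory}\label{deformation}

We use the flat metric of $X$ for Hodge theory. The orthogonal projection of
$\sL$ onto $\sK$ is given by averaging over $F$ and then projecting pointwise.
It commutes with $\dbar$ and is self-adjoint. Hence it commutes with $\dbar^*$
and with the Green operator $\mathcal G$. By Theorem~\ref{identification}, a
basis $\beta_1,\dots,\beta_s$ of the harmonic forms of degree $1$ lies in
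$\sK$.

Kuranishi's family \cite{Ku} is given by the convergent series
$\Phi(t)=\sum_{r\ge1}\Phi_r$, where
\[
\Phi_1=\sum_jt_j\beta_j,\qquad
\Phi_r=-\frac12\sum_{i=1}^{r-1}\dbar^*\mathcal G\,[\Phi_i,\Phi_{r-i}] .
\]
Its base $\Kur(X)$ is the germ in $\bC^s$ where the harmonic part of
$[\Phi(t),\Phi(t)]$ vanishes. By Lemma~\ref{subalgebra} and induction, every
$\Phi_r$ belongs to $\sK$, and so does $\Phi(t)$.

Write an element of $\sK$ of degree $1$ as $\Phi=\mu+\sigma+\nu$. Here $\mu$
and $\sigma$ are $(0,1)$-forms on $B$ with values in $\Th_B$ and $W$, and $\nu$
is a section of $\cp^*\ot W$. Put $\cp_\nu=\{u+\nu u: u\in\cp\}$. The quotient
$W_\nu=\ff_\bC/\cp_\nu$ is identified with $\overline\cp$ as a smooth bundle.

\begin{lemma}\label{MC}
A small $\Phi$ is integrable if and only if the following conditions hold.
\begin{description}
\item[(a)] $\mu$ defines a complex structure $B_\mu$ on $B$.
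\item[(b)] $\cp_\nu$ is a holomorphic subbundle of the trivial bundle over
$B_\mu$.
\item[(c)] $\sigma$ is $\dbar$-closed as a form on $B_\mu$ with values in
$W_\nu$.
\end{description}
The same holds when $\Phi$ has coefficients in the maximal ideal of a local
Artin algebra.
\end{lemma}

\bproof The deformed $(0,1)$-bundle is spanned by the sections $u$ of $\cp_\nu$
and the fields $Y+\sigma(Y)$. Here $Y=\bar v+\mu\bar v$ is a $(0,1)$-field for
$\mu$, and $\sigma(Y)$ stands for $\sigma(\bar v)$. The brackets are
\begin{gather*}
[u,u']=0,\qquad [Y+\sigma(Y),u]=Y\cdot u,\\
[Y+\sigma(Y),Y'+\sigma(Y')]=[Y,Y']+Y\cdot\sigma(Y')-Y'\cdot\sigma(Y).
\end{gather*}
Involutivity amounts to (b) for the second bracket, and to (a) and (c) for the
third. \eproof

A small deformation of a complex torus is a complex torus. We have thus
completed the proof of the first theorem of the introduction.

\begin{theorem}\label{stability}
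Every member of the Kuranishi family of $X$ is invariant under $F$. For each of
them, $\pi$ is a holomorphic map onto a complex torus $B_\mu$, and its fibres
are the complex tori defined by a holomorphic map $B_\mu\to\Gr(k,\ff_\bC)$.
\end{theorem}

We now describe $\Kur(X)$, with its possibly non-reduced structure. Say that
two germs have the same \emph{type} if they become isomorphic after
multiplication by smooth germs. By Artin's approximation theorem \cite{Ar},
this can be tested on completed local rings. We may therefore work with
deformation functors on local Artin $\bC$-algebras $A$; see \cite{Ma} for the
general theory. All the functors below have hulls, and two functors related by
a smooth morphism have hulls of the same type. Throughout, $A'\to A$ denotes a
small extension, with kernel of length one.

\begin{lemma}\label{lifting}
Let $Y_A$ be a deformation of a compact complex manifold $Y$, and let $E_A$ be
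a vector bundle on $Y_A$ restricting to $E$ on $Y$. Let $V\to H^0(E_A)$ be a
linear map. If $H^1(Y,V)\to H^1(Y,E)$ is onto, then so is
$H^1(Y,V\ot A)\to H^1(Y_A,E_A)$.

In particular, if $Y$ is projective, every topologically trivial line bundle on
$Y_A$ extends to any given extension $Y_{A'}$.
\end{lemma}

\bproof The first claim follows by induction on the length, from the sequence
$0\to E\to E_{A'}\to E_A\to0$ and the surjectivity of
$H^1(Y,V\ot A')\to H^1(Y,V\ot A)$. For the second, take $V=\bC$ and $E=\co_Y$,
and use the exponential sequence. \eproof

Let $\Def_{B,\phi}$ be the functor of deformations of $B$ together with its map
$\phi$ to the fixed Grassmannian $\Gr(k,\ff_\bC)$.

\begin{proposition}\label{type}
If $H^1(B,\ff_\bC)\to H^1(B,W)$ is onto, then there is a smooth morphism
$\Def_X\to\Def_{B,\phi}$.
\end{proposition}

\bproof By Theorem~\ref{identification}, the inclusion $\sK\subset\sL$ is
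bijective on $H^0$ and $H^1$ and injective on $H^2$. Hence it induces an
isomorphism of deformation functors $\Def_\sK\cong\Def_X$.

By Lemma~\ref{MC}, a solution $\mu+\sigma+\nu$ over $A$ gives an element
$(B_\mu,\cp_\nu)$ of $\Def_{B,\phi}(A)$. The elements of $\sK$ of degree $0$
are invariant fields. They project to $B$ and commute with the constant
vertical fields. So gauge equivalent solutions give isomorphic pairs, and we
obtain the required morphism.

An extension of the pair to $A'$ can be represented by lifts $\mu',\nu'$ of
$\mu,\nu$. By Lemma~\ref{lifting}, the class of $\sigma$ in
$H^1(B_\mu,W_\nu)$ lifts to $H^1(B_{\mu'},W_{\nu'})$. Exact forms lift too, so
$\sigma$ has a closed lift $\sigma'$. Then $\mu'+\sigma'+\nu'$ is a solution
over $A'$, which proves smoothness. \eproof

\section{Low dimensional examples}\label{low}

Each component of $\cz(\ff)$ has dimension $k(k-1)/2$. For $k=2,3,4$ it is,
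respectively, $\bP^1$, $\bP^3$ and the six-dimensional quadric $Q^6$. For a
non-constant structure, finiteness of $\phi$ forces
$1\le n-k\le k(k-1)/2$. Thus all orthogonal structures are constant when
$n\le2$. For the next three values of $n$, the non-constant ones are given by
the finite maps in the following table.
\[
\begin{array}{c|l|l}
n & B & \text{target of }\phi\\ \hline
3 & \text{elliptic curve} & \bP^1\\
4 & \text{elliptic curve} & \bP^3\\
5 & \text{elliptic curve} & Q^6\\
5 & \text{abelian surface} & \bP^3
\end{array}
\]
The first line is the theorem of \cite{KYZ}.

In any dimension, $c_1(X)$ is the pull-back of the ample class $c_1(W)$. So a
non-constant orthogonal structure has $c_1(X)\neq0$. One might expect new
examples from warping repeatedly over a base which is already warped.
Theorem~\ref{classification} shows that the result is always a single warping
over an abelian variety.

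\section{Higher dimensional examples}\label{murphy}

We prove the second theorem of the introduction. We follow Vakil's method of
carrying a singularity along a chain of smooth morphisms. Our chain goes from
a projective surface to a vector bundle of bounded rank on a fixed abelian
variety, and from there to a warped torus. The Chern classes of the bundle are
unbounded, but they do not affect the underlying smooth manifold of the torus.

Fix an abelian variety $B$ of dimension $5$ and an ample line bundle $L$ on it.
Let $\cm$ be the functor of points of the base of a semiuniversal deformation
of $(B,L)$. This base is smooth, and a point of $\cm(A)$ gives a pair
$(B_A,L_A)$. For a coherent sheaf $\cf$ on $B$, let $D_\cf(A)$ be the set of
points of $\cm(A)$ together with a flat deformation of $\cf$ on $B_A$, up to
isomorphism. We write $D\approx D'$ if two functors over $\cm$ are joined by a
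chain of smooth morphisms over $\cm$, in either direction.

\begin{lemma}\label{surface}
Let $S$ be a smooth projective surface with ample canonical bundle. There is a
smooth surface $\Sigma\subset B$ such that
$D_{\co_\Sigma}\approx\Def_S\times\cm$.
\end{lemma}

\bproof Put $Y_0=S\times B$ and $L_0=K_S\boxtimes L$, and let $p:Y_0\to S$ be
the projection. For $j=0,\dots,4$, let $Y_{j+1}\subset Y_j$ be a general
divisor of $L_0^{d_j}|_{Y_j}$. Since $\dim Y_j\ge3$, we can take $d_j$ so large
that this bundle is very ample and
\begin{gather}
H^1(Y_j,L_0^{d_j})=0,\qquad H^1(Y_j,N_{Y_j/Y_0}\ot L_0^{-d_j})=0,\label{van1}\\
H^i(Y_j,p^*\Th_S\ot L_0^{-d_j})=0\quad(i\le2).\label{van2}
\end{gather}
Set $\Sigma=Y_5$. The subschemes of length $2$ in the fibres of $Y_0\to B$ form
a family of dimension $9$. Each of the five general divisors lowers this
dimension by at least $2$. So $\Sigma$ contains none of them, and it embeds in
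$B$.

Let $D_j$ be the functor of deformations of $Y_j$ inside the products
$S_A\times B_A$, so that $D_0=\Def_S\times\cm$. Let $D_{j,j+1}$ be the similar
functor for the pair $Y_{j+1}\subset Y_j$.

The map $D_{j,j+1}\to D_j$ is smooth. Indeed, the line bundle of the deformed
divisor differs from the deformation of $L_0^{d_j}$ by a topologically trivial
bundle. So it extends by Lemma~\ref{lifting}, and its section extends by the
first condition in (\ref{van1}).

The map $D_{j,j+1}\to D_{j+1}$ is smooth too. The extensions of $Y_j$ which
contain a given extension of $Y_{j+1}$ form locally a torsor under
$N_{Y_j/Y_0}(-Y_{j+1})$, and this bundle has no $H^1$. Hence $D_5\approx D_0$.

Let $D'$ be the functor of deformations of $\Sigma$ inside $B_A$. As
$H^0(S,\Th_S)=0$, the K\"unneth formula and (\ref{van2}) show that
$H^i(S,\Th_S)\to H^i(\Sigma,p^*\Th_S)$ is bijective for $i=1$ and injective for
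$i=2$. Under these conditions, Horikawa's costability theorem \cite{Ho,Ma}
states that the forgetful morphism from deformations of the map $\Sigma\to S$
to deformations of $\Sigma$ is smooth. Therefore $D_5\to D'$ is smooth.

Finally, a flat deformation of $\co_\Sigma$ is locally cyclic. So it is a
topologically trivial line bundle on a deformation of $\Sigma$ in $B_A$. By
Lemma~\ref{lifting}, $D_{\co_\Sigma}\to D'$ is smooth. \eproof

\begin{lemma}\label{bundle}
There is a vector bundle $E$ of rank $5$ on $B$ such that
$D_E\approx D_{\co_\Sigma}$ and $c_1(E)\in\bZ\,c_1(L)$.
\end{lemma}

\bproof We use two operations, neither of which changes the class of the
functor.

\vs\n{\em 1st step: syzygies.} Let $\cf$ be coherent. For large $d$ and all
$\alpha\in\Pic^0(B)$, the sheaf $\cf\ot L^d\ot\alpha^{-1}$ is globally
generated and has no higher cohomology. Adding one summand at a time, we find
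an exact sequence
\[
0\to\cf'\to G\to\cf\to0,\qquad G=\bigoplus_iL^{-d}\ot\alpha_i,
\]
with distinct $\alpha_i\in\Pic^0(B)$. The rank of $G$ can be taken as large as
we like. We have $\Ext^1(G,\cf)=0$, and by Serre duality
$\Ext^2(\cf,G)=\Ext^3(G,\cf)^*=0$.

There is no $\Ext^1$ between different summands of $G$. By induction on the
length of $A$ and Lemma~\ref{lifting}, every deformation of $G$ on $B_A$ is a
sum of line bundles and extends to $B_{A'}$.

Let $D$ be the functor of deformations of the whole sequence. Then
$D\to D_\cf$ is smooth, because $G_A$ extends and $\Ext^1(G,\cf)=0$.

Now suppose that an extension $\cf'_{A'}$ is given, and choose an extension
$G_{A'}$. The obstruction to extending the inclusion lies in $\Ext^1(\cf',G)$.
Changing $G_{A'}$ by $e\in\Ext^1(G,G)$ changes the obstruction by the
restriction of $e$. This restriction map is onto, since $\Ext^2(\cf,G)=0$. So
the inclusion extends for a suitable $G_{A'}$, and its cokernel is flat. Hence
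$D\to D_{\cf'}$ is smooth and $D_\cf\approx D_{\cf'}$.

The sheaf $\co_\Sigma$ has homological dimension $3$. After three such
operations we reach a vector bundle, which we may take of rank at least $5$.

\vs\n{\em 2nd step: lowering the rank.} Let $E$ be a vector bundle of rank
greater than $5$. Take $d$ so large that $E\ot L^d$ is globally generated and
$H^1(E\ot L^d)=H^2(E^*\ot L^{-d})=0$. A general section of $E\ot L^d$ has no
zeros, and gives a sequence of vector bundles
\[
0\to L^{-d}\to E\to E'\to0 .
\]
Its deformation functor is smooth over $D_E$, because the line bundle extends
and $H^1(E\ot L^d)=0$.

Given extensions of $E'_A$ and of the line bundle to $A'$, the obstruction to
lifting the extension class lies in $H^2(E'^*\ot L^{-d})$. Changing the line
bundle by $e\in H^1(\co_B)$ changes the obstruction by the image of $e$ under
the coboundary map of
\[
0\to E'^*\ot L^{-d}\to E^*\ot L^{-d}\to\co_B\to0 .
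\]
This map is onto by the choice of $d$. So the functor is smooth over $D_{E'}$
as well, and $D_E\approx D_{E'}$. We repeat until the rank is $5$.

Both operations preserve the condition on $c_1$, and $c_1(\co_\Sigma)=0$.
\eproof

Tensoring $E$ with a power of $L$ does not change $D_E$. So we may assume that
$E$ is globally generated, that $\det E$ is ample, and that
\begin{equation}\label{van3}
H^1(E)=H^1(E\ot E)=H^1(E^*)=H^2(E^*)=H^2(E^*\ot E^*)=0 .
\end{equation}
Let $k\ge10$ and $U=\bC^k$. A globally generated bundle of rank $5$ on a
fivefold is generated by $10$ general sections. Hence there is a sequence of
vector bundles
\[
0\to R\to U\ot\co_B\to E\to0 .
\]

Take $F=U/\bZ[i]^k$ with its standard metric, and put $M=B\times F$, with a
flat K\"ahler metric on $B$. Then $\ff_\bC=U\op U^*$, and $g$ is a multiple of
the duality pairing. The subbundle $\cp=R\op E^*$ is maximal isotropic, with
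quotient $W=E\op R^*$. The corresponding map $\phi:B\to\cz(\ff)$ is finite,
since $\det W=(\det E)^2$ is ample. Let $X$ be the warped torus so defined. It
has complex dimension $n=k+5$, and the flat torus $M$ does not depend on $S$.

\begin{proposition}\label{square}
$\Kur(X)$ has the same type as $\Kur(S)\times\Kur(S)$.
\end{proposition}

\bproof By (\ref{van3}), $H^1(W)=H^1(R^*)$ is a quotient of
$H^1(\co_B)\ot U^*$. So Proposition~\ref{type} applies, and it remains to study
$\Def_{B,\phi}$.

Let $Q(A)$ be the set of points of $\cm(A)$ together with a map
$B_A\to\Gr(k,\ff_\bC)$ extending $\phi$. We claim that $Q\to\Def_{B,\phi}$ is
smooth. By versality of $\cm$, it suffices to show that $L_A$ extends to
$B_{A'}$ whenever the map does. In that case $\det W_A$ extends. It differs
from a positive power $L_A^m$ by a topologically trivial bundle, so $L_A^m$
extends by Lemma~\ref{lifting}. The obstruction in $H^2(\co_B)$ is additive
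under tensor product, so $L_A$ extends.

Next let $\cv\subset\Gr(k,U\op U^*)$ be the manifold of subspaces $P$ with
$\dim(P\cap U)=k-5$. Sending $P$ to $P\cap U$ and to its image $P'$ in $U^*$
makes $\cv$ the total space of the vector bundle $\Hom(P',U/(P\cap U))$ over
$\Gr(k-5,U)\times\Gr(5,U^*)$. The map $\phi$ takes values in the zero section.
Writing $\mathcal Hom$ for bundles of homomorphisms, we have
\begin{align*}
\phi^*\Th_\cv&=\mathcal Hom(R,E)\op\mathcal Hom(E^*,R^*)\op\mathcal Hom(E^*,E),\\
\phi^*\Th_{\Gr}&=\phi^*\Th_\cv\op\mathcal Hom(R,R^*).
\end{align*}

Let $Q'(A)$ consist of a point of $\cm(A)$, a map $\psi:B_A\to\cv$ extending
$\phi$, and an element $h\in\Hom(U,U^*)\ot\fm_A$. Composing $\psi$ with the
automorphism $(a,\xi)\mapsto(a,\xi+ha)$ of $U\op U^*$ gives a morphism
$Q'\to Q$ over $\cm$.

This morphism is injective on the relative obstruction spaces, because
$H^1(\phi^*\Th_\cv)$ is a direct summand of $H^1(\phi^*\Th_{\Gr})$. It is onto
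on the relative tangent spaces provided that
$U^*\ot U^*\to H^0(R^*\ot R^*)$ is onto. This follows from (\ref{van3}) and the
resolution
\[
0\to E^*\ot E^*\to(E^*\ot U^*)\op(U^*\ot E^*)\to U^*\ot U^*\ot\co_B
\to R^*\ot R^*\to0 .
\]
Hence $Q'\to Q$ is smooth.

To give $\psi$ is to give two quotient bundles $E_1,E_2$ of $U\ot\co_{B_A}$
deforming $E$, and a section of $E_1\ot E_2$ which vanishes on $B$. Since
$H^1(E)=H^1(E\ot E)=0$, the quotient maps and the section extend whenever the
two bundles do. So $Q'\to D_E\times_\cm D_E$ is smooth.

Smooth morphisms over $\cm$ remain smooth on taking fibre squares. By
Lemmas~\ref{surface} and~\ref{bundle},
$D_E\times_\cm D_E\approx\Def_S\times\Def_S\times\cm$. As $\cm$ is smooth, the
proposition follows. \eproof

We need two more published results. The first is Vakil's theorem
\cite[Theorem 1.1, M2a]{Va}: the germ at a rational point of any scheme of
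finite type over $\bQ$ has the type of $\Kur(S)$, for some smooth complex
projective surface $S$ with very ample canonical bundle. The second is openness
of versality \cite{Bi}: for $t$ close to $0$, the germ of $\Kur(X)$ at $t$ has
the type of the Kuranishi space of the fibre $X_t$.

\begin{theorem}\label{main}
Let $n\ge15$, and let $M$ be the flat torus above, with $k=n-5$. For every
affine scheme $Z$ of finite type over $\bQ$, there is an orthogonal complex
structure $J$ on $M$ with the following property. For each $z\in Z(\bC)$,
there are arbitrarily small deformations of $J$ whose Kuranishi space has the
type of $(Z,z)$.
\end{theorem}

\bproof Homogenize a set of equations of $Z$ with a new variable $x_0$. This
defines a cone $C$ over $\bQ$ whose open subset $x_0\ne0$ is
$Z\times\mathbb G_m$. Let
\[
Z'=(C\times\{0\})\cup(\{0\}\times\mathbb A^1)\subset C\times\mathbb A^1 .
\]
Every neighbourhood of the origin in $Z'$ contains smooth points, on the
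attached line. It also contains points at which $Z'$ has the type of $(Z,z)$,
on the cone.

Choose $S$ such that $\Kur(S)$ has the type of $(Z',0)$, and let $X=(M,J)$ be
the warped torus built from $S$. By Proposition~\ref{square}, $\Kur(X)$ has the
type of $Z'\times Z'$ at the origin. Pair a point of the type of $(Z,z)$ in the
first factor with a smooth point in the second. This gives points
$t\in\Kur(X)$, arbitrarily close to $0$, at which $\Kur(X)$ has the type of
$(Z,z)$. By openness of versality, $\Kur(X_t)$ has that type too. \eproof

Every $X_t$ is a complex structure on the same smooth manifold $T^{2n}$. This
proves the second theorem of the introduction.

\begin{thebibliography}{DGMS}

\bibitem[Ar]{Ar} M.~Artin, On the solutions of analytic equations, Invent.
Math. 5 (1968), 277--291.

\bibitem[Bi]{Bi} J.~Bingener, Offenheit der Versalit\"at in der analytischen
Geometrie, Math. Z. 173 (1980), 241--281.

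\bibitem[Bl]{Bl} A.~Blanchard, Sur les vari\'et\'es analytiques complexes,
Ann. Sci. \'Ecole Norm. Sup. 73 (1956), 157--202.

\bibitem[Bo]{Bo} W.~Boothby, Hermitian manifolds with zero curvature, Michigan
Math. J. 5 (1958), 229--233.

\bibitem[BSV]{BSV} L.~Borisov, S.~Salamon, J.~Viaclovsky, Twistor geometry and
warped product orthogonal complex structures, Duke Math. J. 156 (2011),
125--166.

\bibitem[Ca]{Ca} F.~Catanese, Deformation in the large of some complex
manifolds, I, Ann. Mat. Pura Appl. 183 (2004), 261--289.

\bibitem[CFP]{CFP} S.~Console, A.~Fino, Y.S.~Poon, Stability of abelian complex
structures, Internat. J. Math. 17 (2006), 401--416.

\bibitem[DGMS]{DGMS} P.~Deligne, P.~Griffiths, J.~Morgan, D.~Sullivan, Real
homotopy theory of K\"ahler manifolds, Invent. Math. 29 (1975), 245--274.

\bibitem[HST]{HST} K.~Hasegawa, L.~Sillari, A.~Tomassini, Invariant forms
compute the Dolbeault cohomology of complex nilmanifolds, arXiv:2607.26786.

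\bibitem[Ho]{Ho} E.~Horikawa, On deformations of holomorphic maps III, Math.
Ann. 222 (1976), 275--282.

\bibitem[KYZ]{KYZ} G.~Khan, B.~Yang, F.~Zheng, The set of all orthogonal
complex structures on the flat 6-tori, Adv. Math. 319 (2017), 451--471.

\bibitem[Ku]{Ku} M.~Kuranishi, On the locally complete families of complex
analytic structures, Ann. of Math. 75 (1962), 536--577.

\bibitem[Ma]{Ma} M.~Manetti, Lie Methods in Deformation Theory, Springer, 2022.

\bibitem[So]{So} A.J.~Sommese, Quaternionic manifolds, Math. Ann. 212 (1975),
191--214.

\bibitem[Ue]{Ue} K.~Ueno, Classification Theory of Algebraic Varieties and
Compact Complex Spaces, Lecture Notes in Math. 439, Springer, 1975.

\bibitem[Va]{Va} R.~Vakil, Murphy's law in algebraic geometry: badly-behaved
deformation spaces, Invent. Math. 164 (2006), 569--590.

\bibitem[Vi]{Vi} J.~Viaclovsky, Combs and complex structures on the
six-sphere, arXiv:2610.10451.

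\bibitem[WYZ]{WYZ} Q.~Wang, B.~Yang, F.~Zheng, On Bismut flat manifolds, Trans.
Amer. Math. Soc. 373 (2020), 5747--5772.

\bibitem[We]{We} K.~Wehler, Teichm\"uller and moduli spaces for complex
nilmanifolds, arXiv:2609.31516.

\end{thebibliography}

\end{document}
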